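\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fld}{Fld}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title{Simple Lie Pseudoalgebras with a Finite Grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
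\maketitle

\begin{abstract}
We describe the simple Lie pseudoalgebras with a nontrivial finite $\mathbb Z$-grading over an arbitrary cocommutative Hopf algebra (over an algebraically closed field of characteristic zero). There is no restriction on rank, number of generators, or growth. Such a pseudoalgebra is either a twisted current pseudoalgebra over a simple graded Lie algebra, or it comes from the skew elements of an involution-simple associative pseudoalgebra. This extends Zelmanov's theorem on finitely graded Lie algebras to pseudoalgebras. For finitely generated conformal algebras the associative envelope has the same Gelfand--Kirillov dimension, so those of linear growth come from the algebras $\Cend_{n,Q}$.
\end{abstract}

\section{Introduction}

Conformal algebras \cite{K1} axiomatize the singular part of the operator product expansion. They are modules over the Hopf algebra $\Bbbk[\partial]$. Allowing any cocommutative Hopf algebra $H$ in its place leads to the $H$-pseudoalgebras of \cite{BDK}; ordinary algebras correspond to $H=\Bbbk$. A pseudoalgebra is called finite if it is finitely generated as an $H$-module.

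The simple finite objects are well understood. The Lie case was settled in \cite{DK} for conformal algebras and in \cite{BDK} for pseudoalgebras. The Jordan case was settled in \cite{Z2000} and \cite{Kol09}, respectively; see \cite{KR} for conformal superalgebras. In \cite{Kol09}, Kolesnikov attaches to a simple finite Jordan pseudoalgebra a simple Lie pseudoalgebra $L_{-1}\oplus L_0\oplus L_1$ by the Tits--Kantor--Koecher (TKK) construction, and identifies it in the list of \cite{BDK}. That list depends on the linear compactness of the annihilation algebra, which is lost in infinite rank.

Beyond finite rank, the finitely generated simple associative conformal algebras of linear growth are known to be the algebras $\Cend_{n,Q}$ (see \cite{Re} for the unital case and \cite{KolGK} in general). Their Lie counterparts $gc_{n,Q}$, $oc_{n,Q}$, $spc_{n,Q}$ are described in \cite{BKL}. Characterizations of Lie conformal algebras of this kind under additional assumptions appear in \cite{Z2000,DeK}. Linear growth alone does not characterize them \cite{SY}.

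For ordinary Lie algebras there is a structure theorem that needs no finiteness condition at all. Zelmanov \cite{ZLie} described the simple Lie algebras with a nontrivial finite $\mathbb Z$-grading. This class contains the TKK algebras of all simple Jordan algebras and pairs.

We prove the corresponding theorem for pseudoalgebras over every cocommutative Hopf algebra (Theorem~\ref{main}). A simple Lie pseudoalgebra with a nontrivial finite grading is either a twisted current pseudoalgebra over a simple graded Lie algebra, or is isomorphic to $[K,K]/Z$. Here $K$ consists of the skew elements of an involution-simple associative pseudoalgebra $C$, and $Z$ is the center of $[K,K]$. We also prove the converse, so the description is exact. As in the ordinary case, the associative objects are taken as the data of the classification. For finitely generated conformal algebras, $C$ has the same growth as the Lie algebra, and in linear growth the answer becomes explicit (Theorem~\ref{growth}).

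The starting point is that the annihilation algebra of a simple pseudoalgebra, in any variety, is finitely generated as an ideal. It therefore has a simple quotient, to which Zelmanov's theorem applies. This replaces linear compactness. It remains to return from that quotient to the pseudoalgebra. We show that commutator locality forces associative locality, and that the resulting envelope has no superfluous skew elements.

Several ingredients are borrowed. The use of annihilation algebras goes back to \cite{DK,BDK}. We use the hermitian polynomials of Zelmanov and D'Amour \cite{ZT,DA}, and the Peirce decomposition of graded algebras studied by Smirnov \cite{Sm}. The computations with skew elements adapt arguments of Herstein and McCrimmon \cite{Her,McC}. The comparison of growth is modelled on a result for Jordan algebras \cite{MZ}.

Section~\ref{s2} collects the preliminaries and the results we quote. In Section~\ref{s3} we realize simple pseudoalgebras in simple algebras and give a criterion for being a current pseudoalgebra. Section~\ref{s4} proves the simplicity of $[K,K]/Z$. The classification is in Section~\ref{s5}.

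\section{Preliminaries on pseudoalgebras and graded algebras}\label{s2}

\subsection{Hopf algebras and their duals}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero and $H$ is a cocommutative Hopf algebra over $\Bbbk$ with antipode $S$. Thus $H=U\#\Bbbk[\Gamma]$, where $U=U(\mathfrak h)$ \cite{Sw}. Both the Lie algebra $\mathfrak h$ and the group $\Gamma$ are arbitrary. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$.

The commutative algebra $X=H^*$ is a right $H$-module by $\langle xh,g\rangle=\langle x,gS(h)\rangle$, and $(xy)h=(xh_{(1)})(yh_{(2)})$.

A \emph{window} is a finite-dimensional subcoalgebra $W\subseteq H$ with $S(W)=W$. Every finite subset of $H$ lies in a window. The map
\[
\Theta_W:X\otimes X\to\Hom(W,X),\qquad \Theta_W(x\otimes y)(h)=(xh)y,
\]
is a homomorphism into the convolution algebra. Its kernel $I_W$ is therefore an ideal.

\begin{lemma}\label{theta}
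The map $\Theta_W$ is surjective.
\end{lemma}

\begin{proof}
Let $X$ act through the second tensor factor. Then $\Theta_W$ is $X$-linear and $\Hom(W,X)$ is free of finite rank. The Jacobson radical of $X$ is the annihilator of the coradical $\Bbbk[\Gamma]$. By Nakayama's lemma it suffices, given functionals $\phi_\gamma\in W^*$ for $\gamma\in\Gamma$, to find finitely many $x_j,y_j$ with
\[
\sum_j\langle x_j,\gamma S(h)\rangle\langle y_j,\gamma\rangle=\phi_\gamma(h),\qquad \gamma\in\Gamma,\ h\in W.
\]
Choose a finite set $D\subseteq\Gamma$ with $W\subseteq\sum_{\delta\in D}U\delta$. Join distinct $\gamma$ and $\gamma'$ by an edge if $\gamma D$ meets $\gamma'D$. This graph has bounded degree, so it has a proper coloring with finitely many classes $\Gamma_j$. For each $j$ the subspaces $\gamma W$, $\gamma\in\Gamma_j$, are independent. Hence there is $x_j$ with $\langle x_j,\gamma S(h)\rangle=\phi_\gamma(h)$ for all $\gamma\in\Gamma_j$. Take $y_j$ whose restriction to $\Gamma$ is the characteristic function of $\Gamma_j$.
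\end{proof}

\subsection{Local maps}

Let $M$ be a left $H$-module and $\{h_i\}$ a basis of $H$. Every element of $H^{\otimes n}\otimes_HM$ has a unique expression \cite{BDK}
\begin{equation}\label{normal}
\sum(h_{i_1}\otimes\dots\otimes h_{i_{n-1}}\otimes1)\otimes_Hc_{i_1\dots i_{n-1}}.
\end{equation}
The linear combinations of the $c_{i_1\dots i_{n-1}}$ are called its \emph{coefficients}. They generate the least submodule $M'$ such that the element lies in $H^{\otimes n}\otimes_HM'$. This submodule is unchanged when the factors of $H^{\otimes n}$ are permuted.

A \emph{field} in a vector space $V$ is a linear map $a:X\to V$, and its values are its \emph{modes}. The fields form an $H$-module $\Fld(V)$ with $(ha)(x)=a(xh)$. Define
\begin{gather*}
\Phi_n:H^{\otimes n}\otimes_H\Fld(V)\to\Hom(X^{\otimes n},V),\\
\Phi_n\big((g_1\otimes\dots\otimes g_n)\otimes_Hc\big)(x_1,\dots,x_n)=c\big((x_1g_1)\cdots(x_ng_n)\big).
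\end{gather*}

\begin{definition}
A multilinear map on $X$ is \emph{local} if it lies in the image of $\Phi_n$. It is \emph{local in a pair} of arguments if, for some window $W$, it vanishes whenever an element of $I_W$ is substituted in these two arguments.
\end{definition}

Locality is preserved by permuting the arguments and by the action of $H$ on any one of them.

\begin{lemma}\label{local}
{\rm(a)} The map $\Phi_n$ is injective. If $e$ is a coefficient of a local map $\beta$, there are finitely many $x_{ji}\in X$ such that
\begin{equation}\label{coef}
e(y)=\sum_j\beta(x_{j1},\dots,x_{j,n-1},x_{jn}y)\qquad\text{for all }y\in X.
\end{equation}

{\rm(b)} A local map is local in every pair. A bilinear map vanishing on some $I_W$ is local.

{\rm(c)} A trilinear map that is local in two different pairs is local.

{\rm(d)} Let $\nu:X\times X\to V$ be local and $\mu:V\times X\to V'$ bilinear. Then $\mu(\nu(x,y),z)$ is local if and only if $\mu(e(y),z)$ is local for all coefficients $e$ of $\nu$.
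\end{lemma}

\begin{proof}
(a) Let the $h_i$ occurring in \eqref{normal} belong to a basis of a window. By Lemma~\ref{theta}, for each $i$ there are $x_j,y_j$ with $\sum_j(x_jh_l)y_j=\delta_{il}$. Using these in each of the first $n-1$ arguments isolates any chosen $c_{i_1\dots i_{n-1}}$.

(b) The first claim follows from $(xg)(yh)=\big((xgS(h_{(1)}))y\big)h_{(2)}$. A bilinear map vanishing on $I_W$ factors through $\Hom(W,X)$, so it has the form $\sum_ic_i((xh_i)y)$.

(c) Let the pairs be $(1,2)$ and $(1,3)$. By (b), $\beta(x,y,z)=\sum_i\beta_i(x(yh_i),z)$. By (a), each $\beta_i(x,z)$ has the form $\sum_j\beta(x_jx,y_j,z)$. It is local because $I_W$ is an ideal. Expanding the $\beta_i$ shows that $\beta$ is local.

(d) One direction follows by expanding $\nu$, and the other from (a) and (b).
\end{proof}

\subsection{Pseudoalgebras}

An \emph{$H$-pseudoalgebra} is a left $H$-module $P$ with an $H\otimes H$-linear map $*:P\otimes P\to(H\otimes H)\otimes_HP$. A multilinear polynomial $f$ of degree $n$ defines an operation $f^*:P^{\otimes n}\to H^{\otimes n}\otimes_HP$. Varieties of pseudoalgebras are defined by identities $f^*=0$ \cite{BDK,KolId}.

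For submodules $M_1,\dots,M_n$ we write $f(M_1,\dots,M_n)$ for the submodule generated by the coefficients of all $f^*(a_1,\dots,a_n)$, $a_i\in M_i$. This explains notation such as $M_1M_2$ and $[M_1,M_2]$. The pseudoalgebra $P$ is \emph{simple} if $PP\ne0$ and $P$ has no proper nonzero ideals.

A \emph{finite grading} is a decomposition $P=\bigoplus_{|i|\le m}P_i$ into submodules with $P_iP_j\subseteq P_{i+j}$. It is \emph{nontrivial} if $P\neq P_0$. An \emph{involution} is an $H$-linear anti-automorphism $a\mapsto a^\sigma$ with $\sigma^2=1$; it is assumed to preserve the grading. The term \emph{$\sigma$-simple} refers to $\sigma$-stable ideals. A $\sigma$-simple object is either simple or a sum of two simple ideals interchanged by $\sigma$. We write $K(C)$ for the skew elements of $C$, and $\sk x=x-x^\sigma$.

Let $Y$ be a commutative associative right $H$-module algebra. Then $Y\otimes_HP$ is an ordinary algebra with
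\[
(x\otimes a)(y\otimes b)=\sum_i(xf_i)(yg_i)\otimes e_i\qquad\text{if}\quad a*b=\sum_i(f_i\otimes g_i)\otimes_He_i,
\]
and it satisfies the multilinear identities of $P$ \cite{BDK,KolId}. For $Y=X$ this is the annihilation algebra $\mathcal A(P)$.

We also use $Y=X\oplus H$, where $H\cdot H=0$ and $x\cdot g=\langle x,g_{(1)}\rangle g_{(2)}$. It gives an algebra $\mathcal B(P)=\mathcal A(P)\oplus P$. For a submodule $M\subseteq P$, let $\mathcal B(M)$ be the image of $Y\otimes_HM$ in $\mathcal B(P)$.

\begin{lemma}\label{transfer}
We have $\mathcal B(M)\cap P=M$. For every multilinear $f$, the space $\mathcal B(f(M_1,\dots,M_n))$ is spanned by the values of $f$ on $\mathcal B(M_1),\dots,\mathcal B(M_n)$.
\end{lemma}

\begin{proof}
The first claim is clear. If $f^*(a_1,\dots,a_n)$ is written as in \eqref{normal}, then
\[
f(y_1\otimes a_1,\dots,y_n\otimes a_n)=\sum(y_1h_{i_1})\cdots(y_{n-1}h_{i_{n-1}})y_n\otimes c_{i_1\dots i_{n-1}}.
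\]
This gives one inclusion. The proof of \eqref{coef} works for $y\in Y$ and gives the other.
\end{proof}

Thus an inclusion between submodules built by sums, multilinear operations and $\sigma$ can be checked in the ordinary algebra $\mathcal B(P)$. When we say that we \emph{compute in $\mathcal B(P)$}, we write $M$ for $\mathcal B(M)$.

A \emph{realization} of $P$ in an algebra $A$ is an $H$-linear map $P\to\Fld(A)$ such that $a(x)b(y)=\Phi_2(a*b)(x,y)$. It is \emph{faithful} if it is injective. In any realization
\[
f(a_1(x_1),\dots,a_n(x_n))=\Phi_n\big(f^*(a_1,\dots,a_n)\big)(x_1,\dots,x_n).
\]
By \eqref{coef}, the modes of $f(M_1,\dots,M_n)$ span the same space as the values of $f$ on the modes of $M_1,\dots,M_n$. The formula $a(x)=x\otimes_Ha$ defines a realization in $\mathcal A(P)$.

Conversely, suppose that all products $a(x)b(y)$ of fields from a submodule of $\Fld(A)$ are local, with coefficients in that submodule. Then the submodule is a pseudoalgebra satisfying the multilinear identities of $A$.

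\begin{example}\label{cur}
The current pseudoalgebra over an algebra $A$ is $\Cur^HA=H\otimes A$, with $(g\otimes v)*(h\otimes w)=(g\otimes h)\otimes_H(1\otimes vw)$.

By \cite[Section~5]{BDK}, an $H$-pseudoalgebra is the same as a $U$-pseudoalgebra with a compatible action of $\Gamma$ such that, for all $a$ and $b$, we have $\gamma a*b=0$ for almost all $\gamma$. Its ideals are the $\Gamma$-stable ideals. In these terms $\Cur^HA=\Cur^U\bigoplus_{\gamma\in\Gamma}A_\gamma$, where the $A_\gamma$ are copies of $A$.

Let a finite subgroup $\Gamma_0\subseteq\Gamma$ act by automorphisms on an algebra $\mathfrak g$. Regard $\mathfrak a=\Bbbk[\Gamma]\otimes_{\Bbbk[\Gamma_0]}\mathfrak g$ as a direct sum of copies of $\mathfrak g$. Then $\Cur^U\mathfrak a$ is an $H$-pseudoalgebra, which we denote by $\Cur(\mathfrak g,\Gamma_0)$ and call a \emph{twisted current} pseudoalgebra. For $\Gamma=1$ it is $\Cur^H\mathfrak g$.

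If $\mathfrak g$ is simple, so is $\Cur(\mathfrak g,\Gamma_0)$. Indeed, an ideal containing $\sum h_i\otimes a_i$ contains $1\otimes a_iv$ and $1\otimes va_i$ for all $v\in\mathfrak a$, so it meets $1\otimes\mathfrak a$.
\end{example}

\subsection{Ordinary algebras with a finite grading}

We need three known results. In the first one, the algebras $[A,A]/Z$ are included through $R=A\oplus A^{\rm op}$ with the exchange involution.

\begin{theorem}[Zelmanov {\cite[Theorem~1]{ZLie}}]\label{zel}
Let $\mathfrak s$ be a simple Lie algebra of characteristic zero with a nontrivial finite grading. Then one of the following holds:

{\rm(1)} $\mathfrak s$ is finite-dimensional over its centroid;

{\rm(2)} $\mathfrak s$ is the TKK algebra of the Jordan algebra of a symmetric bilinear form;

{\rm(3)} $\mathfrak s$ is isomorphic, as a graded algebra, to $[K(R),K(R)]$ modulo its center, where $R$ is a $\sigma$-simple associative algebra with a finite grading.
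\end{theorem}

\begin{theorem}[Herstein \cite{Her}, see also \cite{MM}]\label{her}
Let $R$ be a $\sigma$-simple associative algebra of characteristic zero without polynomial identities. Then $[K(R),K(R)]$ generates $R$, and each of its proper ideals lies in the center of $R$.
\end{theorem}

A \emph{triple polynomial} is an element of the free associative algebra obtained from the variables by linear combinations and the operation $\{a,b,c\}=abc+cba$.

\begin{theorem}[Zelmanov \cite{ZT}, D'Amour \cite{DA}]\label{tad}
There is a nonzero multilinear triple polynomial $\pi$ with the following property. If $n$ is odd and $\pi_1,\dots,\pi_n$ are copies of $\pi$ in disjoint sets of variables, then $\pi_1\pi_2\cdots\pi_n+\pi_n\cdots\pi_2\pi_1$ is a triple polynomial.
\end{theorem}

One may take for $\pi$ any nonzero multilinear element of the hermitian ideal constructed in these papers.

Now let $R=\bigoplus_{|i|\le m}R_i$ be a $\sigma$-simple associative algebra, with $m\ge1$ as small as possible. Since $R$ is semiprime, both $R_m$ and $R_{-m}$ are nonzero, and the center of $R$ lies in $R_0$. Following \cite{Sm}, put $R_{pq}=R_{-p}R_mR_{q-m}$ for $0\le p,q\le m$. Then
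\begin{equation}\label{peirce}
R_i=\bigoplus_{q-p=i}R_{pq},\qquad R_{pq}R_{rs}\subseteq\delta_{qr}R_{ps},\qquad R_{pq}^\sigma=R_{m-q,m-p}.
\end{equation}
Indeed, $R=RR_mR$, and $R_mR_jR_m=0$ unless $j=-m$. The sum is direct because $RxR=0$ implies $x=0$. In particular $R_m=R_{0m}$ and $R_{-m}=R_{m0}$. For $a,c\in R_{\pm m}$ and $b\in R_{\mp m}$ we have
\begin{equation}\label{triple}
[[a,b],c]=\{a,b,c\}.
\end{equation}

\begin{definition}
A multilinear associative polynomial $f(y_1,\dots,y_d)$, $d$ odd, is \emph{paired} if in each of its monomials the odd-numbered variables occupy the odd places. A pair $(V^+,V^-)$ of subspaces, or of submodules, is \emph{PI} if $f(V^+,V^-,V^+,\dots,V^+)=0$ for some nonzero paired $f$.
\end{definition}

Multiplying $f$ by a new variable on each side shows that this condition is symmetric in $V^+$ and $V^-$. Substituting triple products for the variables of a nonzero paired polynomial gives a nonzero paired polynomial. So a pair that is not PI stays so when a component $V^\pm$ is replaced by $\{V^\pm,V^\mp,V^\pm\}$. Any pair of subspaces of an algebra with a polynomial identity is PI.

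\begin{lemma}\label{gpi}
If $(K(R)_m,K(R)_{-m})$ is PI, then each simple summand of $R$ is an algebra of finite rank operators over a division algebra that is finite-dimensional over its center.
\end{lemma}

\begin{proof}
By Martindale's theorem \cite{Mar}, it suffices to find a nontrivial generalized polynomial identity of each summand.

Suppose that $0\ne b\in K(R)_{-m}$. The space $R_m$ with the product $x\cdot y=xby$ is an associative algebra with involution $x\mapsto-x^\sigma$. Its symmetric elements form $K(R)_m$. Substitute elements $bxb$, $x\in K(R)_m$, for the even-numbered variables of a paired identity. This gives a polynomial identity of these symmetric elements. By Amitsur's theorem \cite{Am}, $(R_m,\cdot)$ satisfies a nonzero multilinear identity $g$. Since $bxb$ depends only on the component of $x$ in $R_m$, we get $b\,g(x_1,\dots,x_r)\,b=0$ for all $x_i\in R$, where $g$ is computed with the product $\cdot$.

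If $K(R)_{-m}=0$, take any $0\ne b\in R_{-m}$. All elements of $bRb$ are symmetric. Hence $bxb=bx^\sigma b$ and $bxbyb=bybxb$.

In both cases $b^\sigma=\pm b$, so $b$ has a nonzero component in every summand.
\end{proof}

\section{Realizations of simple pseudoalgebras}\label{s3}

No identities are assumed in this section.

\begin{proposition}\label{real}
Every simple pseudoalgebra $P$ has a faithful realization in a simple algebra $A$ spanned by the modes. If $P$ has a finite grading, the realization can be chosen graded. The same holds for $\sigma$-simple pseudoalgebras, with a $\sigma$-simple algebra $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{transfer}, $\mathcal A(P)\neq0$: otherwise $\mathcal B(P)$ would have zero product. For an ideal $\mathcal I$ of $\mathcal A(P)$, put $\mathcal I^\flat=\{a\in P\mid a(X)\subseteq\mathcal I\}$. By \eqref{coef} this is an ideal of $P$.

Take a nonzero coefficient $e$ of some product $a*b$. Then $e(y)=\sum_ja(x_j)b(y_jy)$, with $x_j$ and $y_j$ independent of $y$. Let $\mathcal I$ be generated by the finitely many elements $a(x_j)$. Then $e\in\mathcal I^\flat$, so $\mathcal I^\flat=P$ and $\mathcal I=\mathcal A(P)$.

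Thus $\mathcal A(P)$ is finitely generated as an ideal, and it has a maximal ideal $\mathcal M$. We have $\mathcal M^\flat=0$. Since $PP=P$, the algebra $A=\mathcal A(P)/\mathcal M$ has nonzero product, so it is simple.

In the other cases we use graded or $\sigma$-stable ideals throughout. It remains to see that a graded-simple algebra $A$ with a finite grading is simple. The highest components of the elements of a nonzero ideal $J$ span a graded ideal, which must be $A$. Induction from the lowest degree gives $J=A$. The same argument applies to $\sigma$-stable ideals.
\end{proof}

\begin{proposition}\label{crit}
Let a simple pseudoalgebra $P$ be faithfully realized in a simple algebra $A$ over an algebraically closed field $\Omega\supseteq\Bbbk$, and let the modes span $A$ over $\Omega$. Suppose that the multiplication algebra of $A$ contains an operator of rank one. Then $P\simeq\Cur(\mathfrak g,\Gamma_0)$ for a simple $\Bbbk$-algebra $\mathfrak g$ that embeds in $A$. If the realization is graded, so is the isomorphism.
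\end{proposition}

\begin{proof}
1) \emph{We embed $P$ in $\Cur^HA$.} Since $A$ is simple, there is a functional $\phi\ne0$ such that all operators $v\mapsto\phi(v)w$, $w\in A$, belong to the multiplication algebra. Choose $a\in P$ with $c=\phi\circ a\ne0$.

An operator $\mu$ of the multiplication algebra is an $\Omega$-combination of products of multiplications by modes. So for $b\in P$ the map $\mu(a(x))b(y)$ is a combination of local maps with all arguments but two fixed. It is therefore local. Thus $c(x)\,w\,b(y)$ is local for all $w\in A$ and $b\in P$. By \eqref{coef} and $PP=P$, the map $c(x)b(y)$ is local for every $b\in P$.

Fix $b\ne0$, and let $c(x)b(y)$ vanish on $I_W$. By Lemma~\ref{theta} there are $x^1,\dots,x^r\in X$ such that every $x\otimes1$ is congruent modulo $I_W$ to some $\sum_lx^l\otimes y_l$. Then
\[
c(xx')b(y)=\sum_lc(x^lx')b(y_ly)\qquad\text{for all }x',y.
\]
Choosing $y$ with $b(y)\ne0$, we see that the shifts $x'\mapsto c(xx')$ span a finite-dimensional $\Omega$-space. The commutative algebra $X$ has a common eigenvector in this space. After scaling, the eigenvector is a unital homomorphism $\tau:X\to\Omega$.

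Being a combination of shifts of $c$, the map $\tau$ makes $\tau(x)b(y)$ local for every $b\in P$. Write $\tau(x)b(y)=\sum_ie_i(x(yh_i))$. By \eqref{coef}, $e_i(x)=\tau(x)b_i$ for some $b_i\in A$. Hence $b(y)=\sum_i\tau(yh_i)b_i$.

Sending $h\otimes v$ to the field $y\mapsto\tau(yh)v$ is a realization of $\Cur^HA$. It is faithful by Lemma~\ref{local}(a). So $P$ is a subalgebra of $\Cur^HA=\Cur^UB$, where $B=\bigoplus_\gamma A_\gamma$.

2) \emph{The algebra $\mathfrak a=P\cap(1\otimes B)$ is nonzero.} We work over $U$, with a PBW basis $\{h_i\}$ in a degree-lexicographic order. For $a=\sum h_i\otimes a_i$ and $b=\sum h_j\otimes b_j$ in $P$,
\begin{equation}\label{curprod}
a*b=\sum_{i,j}(h_iS(h_{j(1)})\otimes1)\otimes_U(h_{j(2)}\otimes a_ib_j).
\end{equation}
Let $\lc(b)\in B$ be the leading coefficient of $b\ne0$, and let $\Lambda$ be the span of all such leading coefficients. Apply to the first factor of \eqref{curprod} the functional dual to $h_i$. The result is an element of $P$ with leading coefficient $a_i\lc(b)$, provided this product is nonzero. So $a_i\Lambda\subseteq\Lambda$, and similarly $\Lambda a_i\subseteq\Lambda$.

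The projections of the elements $a_i$ to any $A_\gamma$ span it over $\Omega$, because $P$ is $\Gamma$-stable. Hence a nonzero projection of $\Lambda$ spans an ideal of $A_\gamma$, that is, all of $A_\gamma$. So there are $a,b\in P$ with $\lc(a)\lc(b)\ne0$. In \eqref{curprod}, the coefficient at the leading monomial of the first factor is a nonzero multiple of $1\otimes\lc(a)\lc(b)$. Thus $\mathfrak a\neq0$.

For $v\in\mathfrak a$ we have $a*v=\sum(h_i\otimes1)\otimes_U(1\otimes a_iv)$, so $a_iv\in\mathfrak a$. Similarly $va_i\in\mathfrak a$. Therefore $U\otimes\mathfrak a$ is a $\Gamma$-stable ideal of $P$. It follows that $P=\Cur^U\mathfrak a$, and that $\mathfrak a$ has no proper nonzero $\Gamma$-stable ideals.

3) \emph{The structure of $\mathfrak a$.} Let $\Sigma\subseteq\Gamma$ be a minimal support of a nonzero element of $\mathfrak a\subseteq\bigoplus A_\gamma$. Let $\mathfrak b$ be the ideal of elements supported in $\Sigma$. By minimality, distinct translates of $\mathfrak b$ annihilate each other. Their sum is $\mathfrak a$, and it is direct because $\mathfrak a$ has zero annihilator.

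The stabilizer $\Gamma_1$ of $\Sigma$ is finite. We have $\mathfrak b^2=\mathfrak b$, and $\mathfrak b$ has no proper nonzero $\Gamma_1$-stable ideals. So $\mathfrak b$ is generated as an ideal by a finite orbit, and it has a maximal ideal. The finitely many conjugates of this ideal intersect in zero. Hence $\mathfrak b$ is a direct sum of simple ideals.

Thus $\mathfrak a$ is a direct sum of simple ideals, permuted transitively by $\Gamma$ with finite stabilizers. This gives $P\simeq\Cur(\mathfrak g,\Gamma_0)$, and $\mathfrak g$ projects injectively to some $A_\gamma$. In the graded case $\mathfrak a$ is graded. So are its simple summands, since they are stable under all derivations.
\end{proof}

By Burnside's theorem, the hypothesis of Proposition~\ref{crit} holds after a scalar extension whenever the algebra of Proposition~\ref{real} is finite-dimensional over its centroid. This is the case for simple alternative algebras that are not associative \cite{ZSSS}, and for simple Malcev algebras that are not Lie \cite{Fil}.

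\begin{corollary}
A simple alternative pseudoalgebra that is not associative, and a simple Malcev pseudoalgebra that is not Lie, are twisted current pseudoalgebras. \qed
\end{corollary}

\section{Skew elements of graded associative pseudoalgebras}\label{s4}

Let $C=\bigoplus_{|i|\le m}C_i$ be an associative pseudoalgebra with involution. Suppose that $C$ is generated by $C_m$ as an ideal and has a faithful graded realization, compatible with $\sigma$, in an algebra $R$ as in \eqref{peirce}. Put $C_{pq}=C\cap\Fld(R_{pq})$. Then the relations \eqref{peirce} and \eqref{triple} hold in $C$ and in $\mathcal B(C)$. By Proposition~\ref{real}, this applies to every $\sigma$-simple $C$ with $C_m\neq0$ and $m\ge1$. In that case $C=CNC$ for each nonzero $\sigma$-stable submodule $N$.

Write $K=K(C)$, and fix submodules $V^\pm\subseteq K_{\pm m}$. Let $E^\pm$ be the sum of all alternating products $V^\pm V^\mp\cdots V^\pm$ of odd length. Put $E=E^+E^-\subseteq C_{00}$, so that $E^\sigma=E^-E^+\subseteq C_{mm}$.

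\begin{lemma}\label{tricks}
{\rm(a)} If $M\subseteq C_m$ is a submodule with $EM\subseteq M$ and $\sk M\subseteq E^+$, then $[E,E]M\subseteq E^+$.

{\rm(b)} If a submodule $G\subseteq K$ generates $C$, then $[K,K]\subseteq[G,K]$.
\end{lemma}

\begin{proof}
We compute in $\mathcal B(C)$. Part (a) follows from the identities
\begin{equation}\label{delta}
\begin{gathered}
[u,v]x=u\,\delta_v(x)+\delta_u(x)v^\sigma-\delta_{vu}(x),\\
\delta_u(x):=ux-xu^\sigma=\sk(ux)-(\sk x)u^\sigma .
\end{gathered}
\end{equation}
For (b), apply $\sk$ to the identity
\[
[l_1\cdots l_s,k]=\sum_i[l_i,\,l_{i+1}\cdots l_s\,k\,l_1\cdots l_{i-1}],\qquad l_i\in G,\ k\in K.\qedhere
\]
\end{proof}

\begin{proposition}\label{converse}
Let $C=\bigoplus_{|i|\le m}C_i$, $m\geq1$, be a $\sigma$-simple associative pseudoalgebra such that $(K_m,K_{-m})$ is not PI. Then every proper ideal of $G=[K,K]$ is central, and the quotient of $G$ by its center is simple.
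\end{proposition}

\begin{proof}
Let $I$ be a noncentral ideal of $G$.

1) \emph{$I$ contains $K_{\pm m}$.} Realize $C$ as in Proposition~\ref{real}. By Theorem~\ref{her}, the modes of $I$ span $[K(R),K(R)]$. The submodule $V=I\cap K_m$ contains $[G_m,[G_m,I]]$, and $G_{\pm m}\supseteq\{K_{\pm m},K_{\mp m},K_{\pm m}\}$. Passing to modes, we see that $(V,K_{-m})$ is not PI. By \eqref{triple}, $\{K_m,K_{-m},V\}\subseteq V$.

We compute in $\mathcal B(C)$. For $x\in C_{00}$ and $y\in K_m$, put $x\bullet y=xy+yx^\sigma\in K_m$. Let $a\in V$ and $b\in K_{-m}$, and put $w=aba\in V$. Then
\[
x\bullet w=\{x\bullet a,b,a\}-a(x^\sigma b+bx)a\in V.
\]
For $x,z\in C_{00}$ and $b'\in K_{-m}$ it follows that
\begin{align*}
\sk(x\,wb'w\,z^\sigma)={}&\{x\bullet w,b',z\bullet w\}-(xwb'z+zwb'x)\bullet w\\
&-w(x^\sigma b'z+z^\sigma b'x)w\ \in V.
\end{align*}
Let $N\subseteq K_m$ be the submodule of values on $(V,K_{-m})$ of the complete linearization of $aba\,b'\,aba$. It is nonzero, since that pair is not PI. We have shown that $\sk(C_{00}NC_{mm})\subseteq V$. But $C=CNC$ gives $C_{00}NC_{mm}=C_m$. Hence $K_m\subseteq I$. Reversing the grading gives $K_{-m}\subseteq I$.

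2) We may now assume that $I$ is the ideal of $G$ generated by $K_m$, which is noncentral. The ideal $[I,I]$ is also noncentral, so $[I,I]=I$. Therefore $[K,I]\subseteq[[K,I],I]\subseteq I$. By Lemma~\ref{tricks}(b), it suffices to show that $I$ generates $C$.

3) Take $V^\pm=K_{\pm m}$. Lemma~\ref{tricks}(a) gives $[E,E]C_m\subseteq E^+$, and applying $\sigma$ gives $C_m[E^\sigma,E^\sigma]\subseteq E^+$. The submodule $N'=[E^\sigma,E^\sigma]E^-[E,E]\subseteq C_{-m}$ is $\sigma$-stable and nonzero. Hence $C_m=C_mN'C_m\subseteq E^+$. Likewise $C_{-m}=E^-$. It follows that $C_{00}=E$ and $C_m=EK_m$.

Let $0<j<m$. For $a\in K_m$ and $x\in C_{mj}$ we have $ax=a\sk x$. Also $EK_{j-m}=0$. Thus
\[
C_{0j}=C_mC_{mj}=EK_mK_{j-m}=E[K_m,K_{j-m}]\subseteq EI.
\]
So the subalgebra generated by $I$ contains all $C_{0q}$. By reversing the grading and applying $\sigma$, it contains all $C_{p0}$. Finally, $C_{pq}=C_{p0}C_{0q}$.
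\end{proof}

\begin{remark}
The hypothesis on $(K_m,K_{-m})$ holds automatically if $C_m\ne0$ and the simple summands of $C$ are not twisted current pseudoalgebras. Indeed, suppose that the pair is PI. By Lemma~\ref{gpi}, after a scalar extension a simple summand of $R$ contains an element $e$ such that $x\mapsto exe$ has rank one. Then Proposition~\ref{crit} applies.
\end{remark}

\section{Structure of simple graded Lie pseudoalgebras}\label{s5}

\begin{theorem}\label{main}
Let $H$ be a cocommutative Hopf algebra over an algebraically closed field of characteristic zero. A Lie $H$-pseudoalgebra $L$ with a nontrivial finite grading is simple if and only if it is isomorphic, as a graded pseudoalgebra, to one of the following:

{\rm(i)} a twisted current pseudoalgebra $\Cur(\mathfrak g,\Gamma_0)$, where $\mathfrak g$ is a simple Lie algebra with a nontrivial finite grading preserved by $\Gamma_0$;

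{\rm(ii)} the quotient of $[K,K]$ by its center, where $K=K(C)$ for a $\sigma$-simple associative pseudoalgebra $C=\bigoplus_{|i|\le m}C_i$, $m\ge1$, such that $(K_m,K_{-m})$ is not PI.
\end{theorem}

The algebras $\mathfrak g$ in (i) are described by Theorem~\ref{zel}. Simplicity in cases (i) and (ii) was shown in Example~\ref{cur} and Proposition~\ref{converse}.

Conversely, let $L$ be simple. By Proposition~\ref{real} we regard $L$ as a graded submodule of $\Fld(\mathfrak s)$, where $\mathfrak s$ is a simple graded Lie algebra spanned by the modes. We apply Theorem~\ref{zel} to $\mathfrak s$.

\subsection{The case of a finitary realization}\label{small}

Suppose that $\mathfrak s$ is as in (1) or (2) of Theorem~\ref{zel}, or as in (3) with $(K(R)_m,K(R)_{-m})$ a PI pair. Extend the scalars from the centroid of $\mathfrak s$ to its algebraic closure $\Omega$. We get a simple Lie algebra $A$ which is finite-dimensional, or is a finitary special linear, orthogonal or symplectic algebra (see \cite{Bar} for these algebras). In case (2) it is orthogonal, and in case (3) we use Lemma~\ref{gpi}.

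Each of these algebras has an element $e$ such that $(\ad e)^2$ has rank one. In the finite-dimensional case take a long root vector. In the special linear and symplectic cases take a nilpotent operator of rank one. In the orthogonal case take $u\wedge v$, where $u$ and $v$ span a totally isotropic plane. By Proposition~\ref{crit}, $L$ is of type (i), and $\mathfrak g$ embeds in $A$.

\subsection{The case of a pair without identities}\label{large}

Now let $\mathfrak s$ be as in (3), and suppose that $(K(R)_m,K(R)_{-m})$ is not PI. By Theorem~\ref{her}, the center of $[K(R),K(R)]$ is central in $R$, so it has degree zero. Thus for $i\ne0$ we may regard $\mathfrak s_i$ as a subspace of $K(R)_i$, and $L_i$ as a module of fields in $R$. The commutator of $R$ induces a bilinear map
\[
\lb\,\cdot\,,\cdot\,\rb:\mathfrak s\times\mathfrak s\to[K(R),K(R)]
\]
lifting the bracket of $\mathfrak s$.

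The spaces $\mathfrak s_{\pm m}$ contain the triple products \eqref{triple}, so $(\mathfrak s_m,\mathfrak s_{-m})$ is not PI. On homogeneous elements of degrees $\pm m$, a triple product is either zero or given by \eqref{triple}. Hence, once these degrees are fixed, every multilinear triple polynomial agrees with a Lie polynomial.

Number the variables of the polynomial $\pi$ from Theorem~\ref{tad} so that the monomial $y_1y_2\cdots y_d$ occurs in it. On $(\mathfrak s_{\pm m},\mathfrak s_{\mp m})$ it then acts as a nonzero paired polynomial.

\begin{lemma}\label{irr}
A nonzero submodule $N\subseteq L_{\pm m}$ with $[L_0,N]\subseteq N$ equals $L_{\pm m}$. In particular, $L_{\pm m}=\pi(L_{\pm m},L_{\mp m},\dots,L_{\pm m})$.
\end{lemma}

\begin{proof}
Let $N\subseteq L_m$. By the Jacobi identity, $N+[L_{<0},N]+[L_{<0},[L_{<0},N]]+\cdots$ is an ideal. Its component of degree $m$ is $N$, so $N=L_m$. The case $-m$ is symmetric. The values of $\pi$ form a nonzero submodule stable under $L_0$.
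\end{proof}

\begin{lemma}\label{lie}
The map $\lb a(x),b(y)\rb$ is local for all $a,b\in L$.
\end{lemma}

\begin{proof}
Let $T$ be the submodule of those $a$ for which this holds for all $b$. For $a\in T$ and $b,c\in L$ we have
\[
\lb b(y),[a(x),c(z)]\rb=\lb a(x),[b(y),c(z)]\rb-\lb[a(x),b(y)],c(z)\rb .
\]
The left side is local in $(x,z)$. On the right, the first term is local and the second is local in $(x,y)$. By Lemma~\ref{local}(c) all three terms are local. By Lemma~\ref{local}(d), $T$ is an ideal. It suffices to prove that $L_m\subseteq T$.

Let $a\in L_m$ and $b\in L_j$. If $j\ne-m$, the commutator has nonzero degree and can be computed in $\mathfrak s$. Let $j=-m$. Choose $c_1,c_3\in\mathfrak s_m$ and $c_2\in\mathfrak s_{-m}$ with $w=c_1c_2c_3-c_3c_2c_1\ne0$, and put
\[
\beta(x,y)=a(x)b(y)c_1c_2c_3+c_3c_2c_1b(y)a(x).
\]
We claim that $\beta$ is local. By Lemma~\ref{irr} we may assume that $a$ and $b$ are coefficients of $\pi^*$ evaluated on elements of $L_{\pm m}$, and each $c_i$ is a sum of values of $\pi$ on modes. Express $a(x)$ and $b(y)$ by \eqref{coef} and apply Theorem~\ref{tad} with $n=5$. This writes $\beta$ as a sum of Lie polynomials in fields from $L_{\pm m}$, with values in $\mathfrak s_m$. In each summand one argument is a fixed multiple of $x$, another is a fixed multiple of $y$, and the rest are fixed. The claim follows from Lemma~\ref{local}(b).

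Take $W$ such that both $\beta$ and the bracket $[a(x),b(y)]$ in $\mathfrak s$ vanish on $I_W$. Let $\sum x_j\otimes y_j\in I_W$, and put $\alpha=\sum a(x_j)b(y_j)\in R_{00}$. Then $\zeta=\sum\lb a(x_j),b(y_j)\rb=\alpha-\alpha^\sigma$ is central, and $\alpha^\sigma\in R_{mm}$. By \eqref{peirce},
\[
0=\alpha c_1c_2c_3+c_3c_2c_1\alpha^\sigma=\zeta w.
\]
A nonzero skew central element of a $\sigma$-simple algebra is not a zero divisor. Hence $\zeta=0$.
\end{proof}

Let $G\subseteq\Fld(K(R))$ be the submodule generated by the coefficients of all $\lb a(x),b(y)\rb$. It maps onto $[L,L]=L$. The commutator of two of its elements equals $\lb a(x),b(y)\rb$, where $a$ and $b$ are their images in $L$.

So $G$ is a graded Lie pseudoalgebra with $G=[G,G]$. Its quotient by its center is $L$, and $G_i=L_i$ for $i\neq0$. In particular, the only ideal of $G$ containing $G_m$ is $G$ itself. This implies $G_0=\sum_{i>0}[G_i,G_{-i}]$.

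\begin{lemma}\label{ass}
The product $a(x)b(y)$ in $R$ is local for all $a,b\in G$.
\end{lemma}

\begin{proof}
Let $T$ be the submodule of those $a$ for which this holds for all $b$. For $a\in T$ the product $b(y)a(x)$ is also local, since the commutator is. We omit the arguments of fields.

Let $a\in T$ and $b,c\in G$. The map $abc-acb=a[b,c]$ is local. Hence $abc$ is local in the pair $(a,b)$ and in the pair $(a,c)$, and so it is local. The map $bac$ is local in the same two pairs. Therefore $[a,b]c$ is local, and $T$ is an ideal.

It remains to show that $G_m\subseteq T$. Let $a\in G_m$ and $b\in G_j$. For $j>0$ we have $ab=0$. For $j<0$, the products $ab$ and $ba$ take values in the different spaces $R_{0,m+j}$ and $R_{-j,m}$. So $ab$ is a projection of $[a,b]$ and is local.

For $j=0$ we may assume that $b$ is a coefficient of $[b_1,b_2]$, where $b_1\in G_i$, $b_2\in G_{-i}$ and $i>0$. The map $a[b_1,b_2]=-ab_2b_1$ is local in $(b_1,b_2)$ and in $(a,b_2)$. Now apply Lemma~\ref{local}(c),(d).
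\end{proof}

If $ab$ and $bc$ are local, then $abc$ is local by Lemma~\ref{local}(c). By part (d), the coefficients of $ab$ are then local with $c$, and $a$ is local with the coefficients of $bc$. (This is Dong's lemma \cite{K1} in our setting.) Hence $G$ generates a graded associative pseudoalgebra $C\subseteq\Fld(R)$ with involution.

The modes of $C$ span $R$ by Theorem~\ref{her}. The ideal of $C$ generated by $G_m$ contains $G$, so it equals $C$. We are thus in the situation of Section~\ref{s4}. We use its notation with $V^\pm=G_{\pm m}$.

\begin{lemma}\label{pair}
We have $\sk E^\pm=G_{\pm m}$, $E=E[E,E]E$, and $E^+=EE^+E^\sigma$.
\end{lemma}

\begin{proof}
For a product $w$ of an odd number of skew elements, $\sk w$ is the sum of $w$ and the reversed product. So the first claim follows from Lemma~\ref{irr} and Theorem~\ref{tad}.

Put $J=E[E,E]E$. The submodule $\sk(JE^+J^\sigma)\subseteq G_m$ is stable under $G_0$. It contains the values of a nonzero paired polynomial, so it is nonzero. By Lemma~\ref{irr} it equals $G_m$. Hence $G_m\subseteq JE^+J^\sigma$, which gives $E^+=JE^+J^\sigma$ and $E=E^+E^-=J$.
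\end{proof}

In particular, $E=EE$ and $E^+=G_mE^\sigma$.

\begin{lemma}\label{row}
For $0<j<m$ we have $\sk(EG_j)\subseteq G_j$. Moreover,
\begin{equation}\label{EC}
EC\subseteq E+\sum_{0<j<m}EG_j+E^+.
\end{equation}
\end{lemma}

\begin{proof}
We compute in $\mathcal B(C)$, using \eqref{peirce} throughout.

1) Let $l\in G_j$, $0<j<m$, and $u\in E$. Put $u\bullet l=\sk(ul)=ul+lu^\sigma$. Since $ElE^\sigma=0$, we have $u\bullet(v\bullet l)=(uv)\bullet l$. For $a\in G_m$ and $b\in G_{-m}$ we have $(ab)\bullet l=[a,[b,l]]$. This proves the first claim.

2) \emph{The submodule $M=EG_jG_{m-j}E^\sigma$ lies in $E^+$ for $0<j<m$.} For $l\in G_j$, $l'\in G_{m-j}$ and $u,v\in E$ we have $(u\bullet l)(v\bullet l')=ull'v^\sigma$. Hence
\[
\sk(ull'v^\sigma)=[u\bullet l,v\bullet l']\in G_m.
\]
By Lemma~\ref{tricks}(a), $[E,E]M\subseteq E^+$. By Lemma~\ref{pair}, $M=EM\subseteq E[E,E]M\subseteq E^+$.

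3) \emph{We have $EG_0\subseteq E$.} Let $l\in G_i$, $l'\in G_{-i}$ with $i>0$, and let $u\in E$. Then $u[l,l']=ull'$. For $i=m$ this lies in $E$. For $i<m$ and $a\in G_m$ we have $ull'a=ul[l',a]$. Since $E=G_mE^\sigma E^-$, step 2 gives
\[
u[l,l']E\subseteq EG_iG_{m-i}E^\sigma E^-\subseteq E.
\]
Thus $EG_0E\subseteq E$. Now use $E=EE$ and $[G_0,E]\subseteq E$.

4) We show by induction on $s$ that $ul_1\cdots l_s$ lies in the right side of \eqref{EC}, for $u\in E$ and homogeneous $l_i\in G$. Modulo shorter words, the $l_i$ may be permuted. If some $l_i$ has degree at most zero, put it first. Then $ul_i\in E$, by step 3 or because $ul_i=0$, and the word becomes shorter.

So assume that all degrees are positive. The case $s=1$ is clear. If $s\ge2$ and the word is nonzero, then $\deg l_1<m$. We may take $u=u_1u_2$ with $u_1,u_2\in E$, and then
\[
ul_1l_2=u_1(u_2\bullet l_1)l_2=u_1[u_2\bullet l_1,l_2]+u_1l_2l_1u_2^\sigma .
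\]
The first term gives a shorter word. The second is zero unless $\deg l_1+\deg l_2=m$. In that case it lies in $E^+$ by step 2, and any further factor of positive degree annihilates it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to show that $C$ is $\sigma$-simple and that $G=[K,K]$, where $K=K(C)$.

By \eqref{EC}, $E^+C_0\subseteq EC_m\subseteq E^+$. Applying $\sigma$ gives $C_0E^+\subseteq E^+$. Since $G_m$ generates $C$ as an ideal, $C_m=E^+$. By Lemma~\ref{pair}, $K_m=G_m$. Reversing the grading gives $C_{-m}=E^-$ and $K_{-m}=G_{-m}$.

We claim that $[G_m,K_j]\subseteq G$ for all $j$. For $j\ge0$ and $j=-m$ this follows from the equalities just proved. For $-m<j<0$, Lemma~\ref{row} gives
\[
[G_m,K_j]=\sk(G_mK_j)\subseteq\sk(EG_{m+j})\subseteq G.
\]
The largest submodule $T\subseteq G$ with $[T,K]\subseteq G$ is an ideal of $G$, and it contains $G_m$. So $[G,K]\subseteq G$. By Lemma~\ref{tricks}(b),
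\[
[K,K]\subseteq[G,K]\subseteq G=[G,G]\subseteq[K,K].
\]

Let $N$ be a nonzero $\sigma$-stable ideal of $C$. Its modes span $R$. The submodule $\sk(G_mNG_m)$ lies in $N\cap K_m=N\cap G_m$. It is nonzero, because the span of its modes contains $\{\mathfrak s_m,\mathfrak s_{-m},\mathfrak s_m\}$. By Lemma~\ref{irr}, $G_m\subseteq N$, and so $N=C$.

Finally, the pair $(K_m,K_{-m})=(L_m,L_{-m})$ is not PI. Thus $L$ is of type (ii).
\end{proof}

\begin{corollary}
Let $L$ be a simple Lie pseudoalgebra with an $H$-linear derivation that is algebraic and not nilpotent. Then $L$ is one of the pseudoalgebras of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
The generalized eigenspaces grade $L$ by a nonzero finitely generated subgroup of $\Bbbk$. A nonzero homomorphism from this subgroup to $\mathbb Z$ gives a nontrivial finite grading.
\end{proof}

\subsection{The case of finitely generated conformal algebras}

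Let $\Bbbk=\mathbb C$ and $H=\mathbb C[\partial]$. For a conformal algebra $P$ with a finite generating set, let $P^{(r)}$ be the submodule generated by the coefficients of products of at most $r$ generators. The number $\GKdim P=\limsup_r\log_r\rk P^{(r)}$ does not depend on the generating set \cite{Re}. Linear growth means $\GKdim P=1$.

For a matrix $Q\in M_n(\mathbb C[x])$ with $\det Q\ne0$, let $\Cend_{n,Q}$ be the left ideal $M_n(\mathbb C[\partial,x])Q(x)$ of the algebra of conformal endomorphisms of $\mathbb C[\partial]^n$ \cite{BKL}.

\begin{theorem}\label{growth}
Let $L$ be a finitely generated simple Lie conformal algebra over $\mathbb C$ with a nontrivial finite grading. Then either $L\simeq\Cur\mathfrak g$ with $\dim\mathfrak g<\infty$, or $L$ is of type {\rm(ii)} for a finitely generated $C$ with $\GKdim C=\GKdim L$.

If $L$ has linear growth, then $L$ is the quotient of $[K,K]$ by its center, where $K$ is $\Cend_{n,Q}$ with the commutator bracket or the algebra of skew elements of an involution of $\Cend_{n,Q}$.
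\end{theorem}

These algebras $K$ are the algebras $gc_{n,Q}$, $oc_{n,Q}$, $spc_{n,Q}$ of \cite{BKL}.

\begin{proof}
In the case of Section~\ref{small}, $L=\Cur\mathfrak g$ for a finitely generated simple subalgebra $\mathfrak g$ of a locally finite $\Omega$-algebra $A$. Then $\mathfrak g$ lies in an algebra that is free of finite rank over a finitely generated $\mathbb C$-subalgebra of $\Omega$. Reduction modulo a suitable maximal ideal of the latter is nonzero on $\mathfrak g$, hence injective. So $\dim\mathfrak g<\infty$.

Consider the case of Section~\ref{large}. Since $G$ is a perfect central extension of $L$, both $G$ and $C$ are finitely generated, and $\GKdim L\le\GKdim C$. Choose a $\sigma$-stable finite generating set of $C$ whose elements lie in the submodules $C_{pq}$. Below, the constants $r_0,\dots,r_3$ do not depend on $r$.

1) \emph{We have $K_m\cap C^{(r)}\subseteq L^{(r_0r)}$.} Since $C_{pq}=C_{p0}C_{0q}$, there are finitely generated submodules $B_p\subseteq C_{p0}$ and $A_q\subseteq C_{0q}$ such that each generator in $C_{pq}$ lies in $B_pA_q$. Hence $C_m\cap C^{(r)}$ lies in the sum of the products
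\[
B_0(A_{q_1}B_{q_1})\cdots(A_{q_s}B_{q_s})A_m,\qquad s<r.
\]
The finitely many possible factors are finitely generated submodules of $C_{00}=E$ or of $C_m=E^+$. By Lemma~\ref{irr}, they lie in sums of products of bounded length of values of $\pi$ on fixed finitely generated submodules of $L_{\pm m}$. Apply $\sk$ and Theorem~\ref{tad}.

2) \emph{We have $\rk C^{(r)}\le r_1\big(1+\rk(K_m\cap C^{(r+r_2)})\big)$.} Let $Y$ be spanned by the exponential functions. Consider the $\mathbb C$-graded algebra
\[
\mathcal C=Y\otimes_HC=\bigoplus_{\mu\in\mathbb C}C/(\partial+\mu)C,
\]
and write $a_\mu$ for the image of $a$ in degree $\mu$. Let $e$ be a coefficient of $a*b$. By polynomial interpolation, $e_\mu$ is a combination of products $a_\lambda b_{\mu-\lambda}$, with $\lambda$ in a finite set independent of $\mu$. In the same way it is a combination of products $a_{\mu-\lambda}b_\lambda$.

We have $C=C[E,E]C$ and $C=\sum_pC_{pm}C$. Use the first equality for the first letter of a word in the images of the generators, and the second equality for its last letter. Every word of length between $2$ and $r$ then becomes a sum of elements $c[u,v]xc'$. Here $c,u,v,c'$ range over a fixed finite set of homogeneous elements of $\mathcal C$, the elements $u$ and $v$ come from $E$, and $x$ comes from $C_m\cap C^{(r+r_3)}$.

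By \eqref{delta}, these elements lie in a bounded number of spaces $c''\mathcal Kc'''$. Here $\mathcal K$ is the image of $K_m\cap C^{(r+r_2)}$, and each of $c''$, $c'''$ is homogeneous or absent. Torsion elements annihilate a conformal algebra, so $C$ is torsion-free. Hence each homogeneous component of $\mathcal K$ has dimension at most $\rk(K_m\cap C^{(r+r_2)})$. This gives the required bound for the dimension of the image of $C^{(r)}$ in any degree $\mu$.

The space $C/C^{(r)}$ has countable dimension, so we can choose $\mu$ such that $\partial+\mu$ is injective on it. For this $\mu$ the image of $C^{(r)}$ has dimension $\rk C^{(r)}$, which proves the estimate.

Steps 1 and 2 give $\GKdim C\le\GKdim L$. If this number is $1$, a simple summand of $C$ is finitely generated of linear growth. By \cite{KolGK} it is isomorphic to some $\Cend_{n,Q}$. So $C$ is $\Cend_{n,Q}$ with an involution, or $\Cend_{n,Q}\oplus\Cend_{n,Q}^{\rm op}$ with the exchange involution.
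\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Am} Amitsur S.A., Rings with involution, {\it Israel J. Math.} {\bf 6} (1968), 99--106.

\bibitem{BDK} Bakalov B., D'Andrea A., Kac V.G., Theory of finite pseudoalgebras, {\it Adv. Math.} {\bf 162} (2001), 1--140.

\bibitem{Bar} Baranov A.A., Finitary simple Lie algebras, {\it J. Algebra} {\bf 219} (1999), 299--329.

\bibitem{BKL} Boyallian C., Kac V.G., Liberati J.I., On the classification of subalgebras of $\mathrm{Cend}_N$ and $gc_N$, {\it J. Algebra} {\bf 260} (2003), 32--63.

\bibitem{DA} D'Amour A., Zel'manov polynomials in quadratic Jordan triple systems, {\it J. Algebra} {\bf 140} (1991), 160--183.

\bibitem{DK} D'Andrea A., Kac V.G., Structure theory of finite conformal algebras, {\it Selecta Math. (N.S.)} {\bf 4} (1998), 377--418.

\bibitem{DeK} De Sole A., Kac V.G., Subalgebras of $gc_N$ and Jacobi polynomials, {\it Canad. Math. Bull.} {\bf 45} (2002), 567--605.

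\bibitem{Fil} Filippov V.T., Central simple Malcev algebras, {\it Algebra i Logika} {\bf 15} (1976), 235--242.

\bibitem{Her} Herstein I.N., Topics in ring theory, University of Chicago Press, Chicago, 1969.

\bibitem{K1} Kac V.G., Vertex algebras for beginners, 2nd ed., American Mathematical Society, Providence, RI, 1998.

\bibitem{KR} Kac V.G., Retakh A., Simple Jordan conformal superalgebras, {\it J. Algebra Appl.} {\bf 7} (2008), 517--533.

\bibitem{KolId} Kolesnikov P.S., Identities of conformal algebras and pseudoalgebras, {\it Comm. Algebra} {\bf 34} (2006), 1965--1979.

\bibitem{KolGK} Kolesnikov P.S., Simple associative conformal algebras of linear growth, {\it J. Algebra} {\bf 295} (2006), 247--268.

\bibitem{Kol09} Kolesnikov P.S., Simple finite Jordan pseudoalgebras, {\it SIGMA} {\bf 5} (2009), 014.

\bibitem{Mar} Martindale W.S., Prime rings satisfying a generalized polynomial identity, {\it J. Algebra} {\bf 12} (1969), 576--584.

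\bibitem{MM} Martindale W.S., Miers C.R., Herstein's Lie theory revisited, {\it J. Algebra} {\bf 98} (1986), 14--37.

\bibitem{MZ} Mart\'\i nez C., Zelmanov E., Jordan algebras of Gelfand--Kirillov dimension one, {\it J. Algebra} {\bf 180} (1996), 211--238.

\bibitem{McC} McCrimmon K., On Herstein's theorems relating Jordan and associative algebras, {\it J. Algebra} {\bf 13} (1969), 382--392.

\bibitem{Re} Retakh A., Associative conformal algebras of linear growth, {\it J. Algebra} {\bf 237} (2001), 769--788.

\bibitem{Sm} Smirnov O.N., Simple associative algebras with finite $\mathbb Z$-grading, {\it J. Algebra} {\bf 196} (1997), 171--184.

\bibitem{SY} Su Y., Yue X., Another class of simple graded Lie conformal algebras that cannot be embedded into general Lie conformal algebras, arXiv:2101.09707.

\bibitem{Sw} Sweedler M.E., Hopf algebras, W.A.~Benjamin, New York, 1969.

\bibitem{ZT} Zelmanov E.I., Prime Jordan triple systems.~II, {\it Siberian Math. J.} {\bf 25} (1984), 726--735.

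\bibitem{ZLie} Zelmanov E.I., Lie algebras with a finite grading, {\it Math. USSR-Sb.} {\bf 52} (1985), 347--385.

\bibitem{Z2000} Zelmanov E.I., On the structure of conformal algebras, {\it Contemp. Math.} {\bf 264} (2000), 139--153.

\bibitem{ZSSS} Zhevlakov K.A., Slin'ko A.M., Shestakov I.P., Shirshov A.I., Rings that are nearly associative, Academic Press, New York, 1982.

\end{thebibliography}
\end{document}
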